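\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Abold}{\mathbf{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{A conformal proof that symmetries and genus determine the Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kapouleas and Wiygul that each Lawson surface is, up to congruence,
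the only closed embedded minimal surface in $\Sph^3$ with its genus and symmetries.
These data determine the conformal structure, and one integration by parts then determines the embedding.
No uniqueness result for the Plateau problem is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and outline of the argument}
$\phantom{ab}$
\nopagebreak

The surfaces $\xi_{m-1,k-1}$, constructed by Lawson \cite{Lawson} in 1970,
are closed embedded minimal surfaces of genus $(m-1)(k-1)$ in the round three-sphere.
In genus zero and one the topology alone determines such a surface up to congruence,
by theorems of Almgren \cite{Almgren} and Brendle \cite{Brendle} respectively.
In higher genus Kapouleas and Wiygul \cite[Theorem 4.5]{KW} proved that
the genus and the symmetries together characterize each Lawson surface.

Their proof first finds Lawson's great circles on the given surface.
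It then confines the discs bounded by these circles to tetrahedra by a barrier argument.
Finally it proves uniqueness for the resulting Plateau problem,
through a study of how the orbits of a rotation cross a tetrahedron.
Kusner, L\"u, and Wang \cite[Theorem 4.2]{KLW} extended the theorem to certain subgroups of index two,
again by reduction to this Plateau problem.
Espinar and P\'erez \cite{EP} weakened the symmetry assumption further for $\xi_{2,1}$,
by a long analysis of conjugate Plateau problems.

In this article we prove the theorem of Kapouleas and Wiygul (Theorem \ref{T:main} below)
without any of the three steps just listed.
We compare any two surfaces with the given genus and symmetries, as follows.
The mirrors cut each of them into quadrilaterals (Lemma \ref{L:quad}).
These have a diagonal symmetry and so are conformally squares,
which gives an equivariant conformal map between the surfaces (Corollary \ref{C:conf}).
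Such a map cannot decrease area, and it preserves area only if it is a congruence (Lemma \ref{L:area}).
Since the same applies to its inverse, the theorem follows.
Minimality enters the comparison only through the equation $\Delta u=-2u$ for linear functions $u$.

The Gauss--Bonnet count in Lemma \ref{L:quad} is that of \cite[Section 4]{KW},
with a parity observation replacing the analysis of pentagons there.
Lemma \ref{L:area} is modeled on the conformal area arguments of Li and Yau \cite{LY} and Montiel and Ros \cite{MR},
which apply to surfaces immersed by first eigenfunctions.
Choe and Soret \cite{CS} used reflections to show that the Lawson surfaces are of this kind,
and the resulting rigidity of these surfaces in their conformal classes is recorded in \cite[Section 1]{KLW};
see also \cite{KKMS} for equivariant eigenvalue problems.
We need none of these results, nor any information on the first eigenvalue.
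We use instead Jacobi's classical substitution $v=fu$, once for each mirror.

\subsection*{Notation and conventions}
$\phantom{ab}$
\nopagebreak

We fix integers $m\ge3$ and $k\ge2$, so that $0<\frac1m+\frac1k<1$.
We regard $\Sph^3$ as the unit sphere of $\R^4=\C^2$, with coordinates $(z,w)$ and real inner product $\langle\cdot,\cdot\rangle$,
and we set $C:=\Sph^3\cap\{w=0\}$.
Any condition on $\arg z$ is considered satisfied when $z=0$, and likewise for $w$.
The area of a surface $S$ is denoted by $|S|$.
Conformal maps are allowed to reverse orientation.
Closed embedded minimal surfaces in $\Sph^3$ are orientable, and they are connected by Frankel's theorem \cite{Frankel}.

\section{A tessellation and its symmetries}

Consider the spherical tetrahedron
$$
T:=\{(z,w)\in\Sph^3 \,:\, 0\le\arg z\le\pi/m,\ \ 0\le\arg w\le\pi/k\}.
$$
Let $F_0,F_1$ be its faces where $\arg z=0,\pi/m$, and $F^0,F^1$ its faces where $\arg w=0,\pi/k$.
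The dihedral angle is $\pi/m$ along $F_0\cap F_1$, $\pi/k$ along $F^0\cap F^1$, and $\pi/2$ along the other edges.

The reflections through the faces generate a group $W$ of order $4mk$,
the product of two dihedral groups acting on $z$ and $w$ separately.
As for dihedral groups in the plane, each orbit of $W$ meets $T$ exactly once,
the resulting \emph{folding map} $\Sph^3\to T$ is continuous,
and the stabilizer of a point of $T$ is generated by the reflections through the faces containing it.

The great spheres fixed by the reflections in $W$ will be called \emph{mirrors}.
They are the spheres $\Sigma_a:=\Sph^3\cap a^\perp$, where $a$ ranges over
$$
\Abold:=\{(ie^{ij\pi/m},0):0\le j<m\}\,\cup\,\{(0,ie^{ij\pi/k}):0\le j<k\}.
$$
Set $c_a:=2/m$ for $a$ in the first family and $c_a:=2/k$ for $a$ in the second.
For $\zeta,b\in\C$ with $|b|=1$ we have $\langle\zeta,b\rangle b=\frac12(\zeta+b^2\bar\zeta)$.
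Since the $m$-th roots of unity sum to zero, as do the $k$-th roots, it follows that
\begin{equation}
\label{E:frame}
x=\sum_{a\in\Abold}c_a\langle x,a\rangle\,a
\qquad\text{and}\qquad
|x|^2=\sum_{a\in\Abold}c_a\langle x,a\rangle^2
\qquad\text{for all } x\in\R^4.
\end{equation}

Finally we define two commuting symmetries of $T$, both of which therefore normalize $W$:
$$
\rho(z,w):=(e^{i\pi/m}\bar z,\,e^{i\pi/k}\bar w),
\qquad
\sigma(z,w):=(z,\,e^{i\pi/k}\bar w).
$$
The half-turn $\rho$ exchanges $F_0$ with $F_1$ and $F^0$ with $F^1$.
The reflection $\sigma$ exchanges $F^0$ with $F^1$ and preserves the other two faces.

\begin{definition}[Admissible surfaces]
\label{D:adm}
A closed embedded minimal surface in $\Sph^3$ is \emph{admissible} if it has genus $(m-1)(k-1)$
and is invariant under $W$ and $\rho$.
\end{definition}

Note that if $S$ is admissible, then so is $\sigma S$.

\section{The Lawson surfaces}

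This section only recalls why the Lawson surfaces are admissible. Let
$$
\Omega:=\{(z,w)\in\Sph^3 \,:\, |\arg z|\le\pi/2m,\ \ |\arg w|\le\pi/2k\},
$$
and let $Q$ be the quadrilateral formed by the four edges of $\Omega$ on which $\arg z=\pm\pi/2m$ and $\arg w=\pm\pi/2k$.

\begin{theorem}[Lawson {\cite[Sections 4 and 6]{Lawson}}]
\label{T:lawson}
There is an embedded minimal disc $D\subset\Omega$ with boundary $Q$ which has least area among all discs spanning $Q$.
Its images under the group generated by the half-turns about the sides of $Q$ form
a smooth closed embedded minimal surface $M=M[m,k]=\xi_{m-1,k-1}$ of genus $(m-1)(k-1)$.
\end{theorem}

The reflectional symmetry of $M$ is well known; see \cite{CS} and \cite[Lemma 5.6]{Survey}.
For completeness we include the standard cut-and-paste argument.

\begin{lemma}[Symmetries of $M$]
\label{L:M}
$M$ is admissible.
\end{lemma}

\begin{proof}
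Since $\rho$ is the half-turn about a side of $Q$, we have $\rho M=M$.
Since $\rho$ exchanges the faces of $T$ in pairs, it remains to consider the reflections through $F_0$ and $F^0$.
The two cases are alike, so let $r(z,w):=(\bar z,w)$, with mirror $\Sigma=\{\im z=0\}$.
Then $rQ=Q$, and $Q\cap\Sigma$ consists of two opposite vertices of $Q$.

The set $M\cap\Sigma$ is the nodal set of the eigenfunction $\im z$.
Hence $D\cap\Sigma$ is a finite graph whose vertices off $Q$ have valence at least two.
It has an edge, because $\im z$ changes sign on $D$.
It has no cycle: the function $h:=\re(z+w)$ is positive on $\Omega$ and $\dv(h^2\nabla(\im z/h))=0$ on $D$,
so by the maximum principle the disc enclosed by a cycle would lie in $\Sigma$.
Thus $D\cap\Sigma$ is an arc joining the two points of $Q\cap\Sigma$, and it cuts $D$ into two discs.
If $D'$ is one of them with $|D'|\le|D|/2$, then $D'\cup rD'$ is also a least-area disc spanning $Q$.
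Its first variation vanishes, so $D$ is orthogonal to $\Sigma$ along the arc.
The connected minimal surfaces $M$ and $rM$ are then tangent along an arc, and so they coincide.
\end{proof}

\section{The main theorem}

\begin{lemma}[The fundamental quadrilateral]
\label{L:quad}
An admissible surface $S$ meets the mirrors orthogonally, and $P:=S\cap T$ is a disc with four sides, one in each face of $T$.
After replacing $S$ by $\sigma S$ if necessary, the sides lie in cyclic order in $F_0,F_1,F^1,F^0$.
\end{lemma}

\begin{proof}
If $p\in S\cap\Sigma_a$, then $T_pS$ is invariant under the reflection through $\Sigma_a$,
so it either contains $a$ or equals $T_p\Sigma_a$.
In the second case the reflection restricts to an isometry of $S$ fixing $p$ and $T_pS$ pointwise, hence to the identity.
Then $S=\Sigma_a$, which the genus excludes.
So $T_pS$ contains the normals of all the mirrors through $p$.
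Consequently $S$ avoids the vertices of $T$, and $P$ is a compact surface with corners whose angles are dihedral angles of $T$.
Its boundary curves are fixed by reflections and so are geodesics of $S$.

$P$ is connected, being the image of $S$ under the folding map.
Since $S$ is connected and symmetric about $\{\im z=0\}$, it meets this mirror, which folds into $F_0\cup F_1$.
By the symmetry $\rho$, therefore, $P$ meets both $F_0$ and $F_1$. Likewise it meets $F^0$ and $F^1$.

Let $\theta_1,\dots,\theta_n\in(0,\pi/2]$ be the angles at the corners of $P$.
The number $n$ is also the number of boundary arcs joining consecutive corners.
It is even, because each such arc lies in exactly one face and $\rho$ exchanges the faces in pairs.
Now $S$ consists of $4mk$ copies of $P$ and $\chi(S)=2(m+k-mk)$,
so the total curvature of $P$ is $\pi(\frac1m+\frac1k-1)$.
The Gauss--Bonnet theorem for $P$ gives
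\begin{equation}
\label{E:GB}
\sum_{j=1}^n\Big(1-\frac{\theta_j}{\pi}\Big)=2\chi(P)+1-\frac1m-\frac1k .
\end{equation}
The right side is not an integer, so $n\ne0$, and hence $n\ge2$.
Each summand is at least $1/2$, so the left side is at least $1$.
This forces $\chi(P)>0$, and $P$ is a disc.
The right side is then less than $3$, so $n<6$, that is $n\le4$.
As $P$ meets all four faces, it has exactly one side in each.

If the sides in $F_0$ and $F_1$ were opposite, all four angles would be right and the left side of \eqref{E:GB} would be an integer.
So the side in $F_0$ is opposite to the side in $F^1$ or to the side in $F^0$, and $\sigma$ interchanges these two cases.
\end{proof}

\begin{corollary}[The conformal structure]
\label{C:conf}
If $S$ and $S'$ are admissible and both have the cyclic order in Lemma \ref{L:quad},
then there is a conformal diffeomorphism $\phi:S\to S'$ commuting with $W$.
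\end{corollary}

\begin{proof}
By the Riemann mapping theorem for quadrilaterals (see \cite[Chapter I]{LV}),
there is a homeomorphism from $P=S\cap T$ to a rectangle $[0,\mu]\times[0,1]$, conformal in the interior,
which takes the sides in $F_0,F_1,F^1,F^0$ to the left, bottom, right, and top sides respectively.
The extremal distance in $P$ between the sides in $F_0$ and $F^1$ is then $\mu$,
and that between the sides in $F_1$ and $F^0$ is $1/\mu$.
The isometry $\rho$ of $P$ exchanges these two pairs, so $\mu=1$.
The same holds for $P':=S'\cap T$.
We thus obtain a homeomorphism $\phi:P\to P'$, conformal in the interior, with $\phi(P\cap F)=P'\cap F$ for each face $F$.

For $p\in P$ the points $p$ and $\phi(p)$ lie in the same faces, and so have the same stabilizer in $W$.
Hence $\phi(gp):=g\phi(p)$, for $g\in W$, extends $\phi$ to a homeomorphism $S\to S'$ commuting with $W$.
Orient the surfaces so that $\phi$ preserves orientation.
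Then $\phi$ is continuous, and holomorphic off the finitely many smooth curves in which $S$ meets the mirrors.
By Morera's theorem it is holomorphic everywhere, and being bijective it is biholomorphic.
\end{proof}

\begin{lemma}[Comparison of areas]
\label{L:area}
Let $S$ and $S'$ be admissible and let $\phi:S\to S'$ be a conformal diffeomorphism commuting with $W$.
Then $|S|\le|S'|$, and if equality holds, $\phi$ is the restriction of an element of $O(4)$.
\end{lemma}

\begin{proof}
For $a\in\Abold$ define functions on $S$ by $u_a(p):=\langle p,a\rangle$ and $v_a(p):=\langle\phi(p),a\rangle$.
Since $S$ is transverse to $\Sigma_a$, zero is a regular value of $u_a$.
Since $\phi$ commutes with the reflection through $\Sigma_a$, $v_a$ vanishes wherever $u_a$ does.
Hence $v_a=f_au_a$ for a smooth function $f_a$ on $S$.
By minimality $\Delta u_a=-2u_a$, and so
$$
|\nabla v_a|^2-2v_a^2=u_a^2\,|\nabla f_a|^2+\dv\big(f_a^2\,u_a\nabla u_a\big).
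$$
We multiply by $c_a$, sum over $a$ using \eqref{E:frame}, and integrate.
As $|\phi|=1$, and $\int_S|d\phi|^2=2|S'|$ by conformality, the result is
\begin{equation}
\label{E:area}
2|S'|-2|S|=\int_S\big(|d\phi|^2-2|\phi|^2\big)=\sum_{a\in\Abold}c_a\int_S u_a^2\,|\nabla f_a|^2\ \ge\ 0 .
\end{equation}

Suppose that equality holds. Then each $f_a$ is constant,
so by \eqref{E:frame} $\phi$ is the restriction of the linear map $Lx:=\sum_a c_af_a\langle x,a\rangle a$.
In particular $\Delta\phi=-2\phi$, whence $0=\frac12\Delta|\phi|^2=|d\phi|^2-2$, and the conformal map $\phi$ is an isometry.
For each $p\in S$, then, $L$ takes $p$ to the unit vector $\phi(p)$ and takes $T_pS$ isometrically to $T_{\phi(p)}S'\perp\phi(p)$.
So the quadratic form $|Lx|^2-|x|^2$ vanishes on the hyperplane $\R p\oplus T_pS$.
There are infinitely many such hyperplanes, because $S$ is connected and is not a great sphere.
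A nonzero quadratic form vanishes on at most two hyperplanes, so $L\in O(4)$.
\end{proof}

\begin{theorem}[Kapouleas--Wiygul \cite{KW}]
\label{T:main}
For $m\ge3$ and $k\ge2$ let $M=M[m,k]$ be as in Theorem \ref{T:lawson},
and let $\Grp$ be the group of elements of $O(4)$ preserving both $M$ and $C$.
Every $\Grp$-invariant closed embedded minimal surface $S\subset\Sph^3$ of genus $(m-1)(k-1)$ is congruent to $M$.
\end{theorem}

\begin{proof}
$W$ and $\rho$ preserve $C$, and by Lemma \ref{L:M} they preserve $M$.
They therefore lie in $\Grp$, and $S$ is admissible, as is $M$.
After applying $\sigma$ to either surface if necessary,
Corollary \ref{C:conf} provides a conformal diffeomorphism $\phi:S\to M$ commuting with $W$.
Lemma \ref{L:area}, applied to $\phi$ and to $\phi^{-1}$, gives $|S|=|M|$.
By the equality case of the same lemma, $\phi$ is a congruence.
\end{proof}

\begin{remark}[The role of the half-turn]
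Kapouleas and Wiygul expect that invariance under $W$ alone should suffice \cite[Remark 4.6]{KW}.
We do not prove this.
The half-turn $\rho$ is, however, not used in the proof of Lemma \ref{L:area},
and in Corollary \ref{C:conf} it serves only to show that $\mu=1$.
Thus a $W$-invariant closed embedded minimal surface which meets $T$ in a quadrilateral as in Lemma \ref{L:quad}
is determined up to congruence by the single number $\mu$.
\end{remark}

\end{document}
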